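\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exmp}{Example}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\ka\kappa
\let\la\lambda
\let\La\Lambda
\let\ga\gamma
\let\si\sigma
\let\eps\varepsilon
\let\der\partial
\let\ox\otimes
\let\geq\geqslant
\let\leq\leqslant
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\OO{{\mc O}}
\def\FF{{\mc F}}
\def\Ks{K^{\rm sep}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Hypergeometric integrals modulo $p^s$]
{Hypergeometric integrals modulo $p^s$ and\\ irreducibility of the Cartier-Manin equation}
\author{Claude}
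\date{Autonomous unpublished manuscript}

\begin{abstract}
Varchenko showed that one distinguished hyperelliptic integral, reduced modulo $p$, contains all
$p$-hypergeometric solutions of its KZ equations. We extend this to every $p$-integral solution, at
every point, modulo every power of $p$, for one-dimensional integrals with nonresonant rational
exponents. The reduction is an algebraic function given by an infinite product of Cartier-Manin
matrices. Under a necessary nonvanishing condition, its branches modulo $p^s$ generate exactly the
module of $q^s$-hypergeometric solutions, where $q$ is a power of $p$ determined by the exponents.
The proof rests on the absolute irreducibility of the equation $\xi=C\xi^{(q)}$, where $C$ is the
Cartier-Manin matrix. We prove this at all primes of good reduction. For the curves
$y^\ka=(x-z_1)\cdots(x-z_n)$ with $n>\ka$, $\ka\nmid n$, and every odd $p\nmid\ka$, the Galois group
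of the branches is $GL_g(\Z_q)$ with $g=[n/\ka]$.
\end{abstract}

\keywords{KZ equations, hypergeometric integrals, Cartier-Manin matrix, reduction modulo $p^s$,
$p$-adic monodromy}
\subjclass[2020]{33C60 (13A35, 14F30, 32G20)}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

Over $\C$ the KZ equations are solved by hypergeometric integrals \cite{SV1}. Modulo $p^r$ they are
solved by certain coefficients of a master polynomial, the $p^r$-hypergeometric solutions
\cite{SV2,V2}. Varchenko \cite{V1} connected the two constructions for hyperelliptic curves of genus
$g$ and $p\geq 2g+1$. He reduced the Taylor series of one distinguished integral modulo $p$, wrote
the result through Cartier-Manin matrices, and found in it all $p$-hypergeometric solutions.
Slinkin and Varchenko \cite{SlV} extended the formula to the curves $y^\ka=(x-z_1)\cdots(x-z_n)$
with $\ka$ prime and $n\equiv1\pmod\ka$. Varchenko and Vologodsky described all solutions in
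characteristic $p$ for equal weights \cite{VV1}. Near an ordinary hyperelliptic curve they proved that
every $p$-integral solution is, modulo $p^s$, a combination of $p^s$-hypergeometric solutions, and
they asked for the coefficients \cite{VV2}.

We show that the phenomenon of \cite{V1} does not depend on the choice of the solution, the point, or
the power of $p$. We allow weights $0<\La_i<\ka$ with $\ka\nmid\sum\La_i$ and any prime
$p\nmid\ka\La_1\cdots\La_n$. Let $q>1$ be the least power of $p$ congruent to $1$ modulo $\ka$, and assume
that some $q$-hypergeometric solution is nonzero modulo $p$. In the hyperelliptic case $q=p$, and the
assumption holds for all odd $p$. Let $I$ be {\it any} power series solution which is $p$-integral and
nonzero modulo $p$. The curve at the center of the expansion may be nonordinary or singular.
\begin{enumerate}
\item Modulo $p^s$ the series $I$ is algebraic, and its branches generate exactly the module of
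$q^s$-hypergeometric solutions (Theorem \ref{thm main}).
\item Modulo $p$ the series $I$ falls into blocks which are combinations of $p$-hypergeometric
solutions. We give a necessary and sufficient condition for the blocks to span all of them. It holds
if $q=p$ or $p\geq\ka(n-2)$ (Theorem \ref{thm main}).
\item Modulo $q^s$ the series $I$ is an explicit limit of sums of polynomial solutions, with products of
entries of a Cartier-Manin matrix as coefficients (Theorem \ref{thm form}). This gives the
coefficients asked for in \cite{VV2}.
\item If $p$ is odd, $\La_i=1$ and $n>\ka$, the Galois group of the branches is $GL_g(\Z_q)$ with
$g=[n/\ka]$. The distinguished solution has exactly $q^{gs}-q^{g(s-1)}$ branches modulo $p^s$
(Corollary \ref{cor dist}). Theorem \ref{thm gal} determines the group for many other weights.
\end{enumerate}
The main new ingredient is Theorem \ref{thm irr}, the absolute irreducibility of the Cartier-Manin
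equation. It needs no lower bound and no congruence condition on $p$.

Several other ingredients are known. Algebraicity of reduced vanishing-cycle integrals and of
diagonals is due to Deligne \cite{D} and to Denef and Lipshitz \cite{DL}; for the Galois groups of
such reductions see \cite{CFV}. The generic stable rank in Corollary \ref{cor rank} was found by Bouw
\cite{Bo} for large $p$, and follows for all $p$ from a theorem of Blache \cite{Bl}. Section \ref{sec cyc}
is a form of the description of unit-root crystals by expansion coefficients \cite{K2,BV}. For equal
weights, results close to Lemma \ref{lem span} are in \cite{VZ,V3,VV2}. The Kodaira-Spencer map is used to
bound the number of solutions in \cite{VV1,VV2}. For $\ka=2$ the group in Theorem \ref{thm gal} is known
from Igusa \cite{I} and from Achter and Pries \cite{AP}. Our proof follows Igusa's plan of computing
inertia where the $p$-rank drops; see also \cite{T}.

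We do not treat multidimensional integrals. We also do not determine the Galois group for all
weights; an example in Section \ref{sec gal} shows that it can be smaller than $GL_g(\Z_q)$.

\smallskip
Section \ref{sec KZ} fixes the notation. In Sections \ref{sec CM} and \ref{sec irr} we work in
characteristic $p$ and prove irreducibility. In Section \ref{sec cyc} we construct $p$-integral solutions,
and in Section \ref{sec comp} we compare them with the polynomial ones. Section \ref{sec gal} computes the
Galois group, and Section \ref{sec dist} returns to the distinguished solution.

\section{KZ equations}\label{sec KZ}

\subsection{The system}
Fix integers $n,\ka\geq2$ and $0<\La_1,\dots,\La_n<\ka$ with $\gcd(\ka,\La_1,\dots,\La_n)=1$ and
$\ka\nmid\sum\La_i$. Put $\mu_i=\La_i/\ka$ and $\der_i=\der/\der z_i$. We study the system
\begin{equation}\label{KZ}
(z_i-z_j)\,\der_iI_j=\mu_i(I_i-I_j)\quad(i\ne j),\qquad \mu_1I_1+\dots+\mu_nI_n=0 .
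\end{equation}
The derivatives $\der_iI_i$ are obtained by differentiating the last equation. Up to a gauge
transformation this is the $\mathfrak{sl}_2$ KZ system on singular vectors of weight $\sum\La_i-2$,
see \cite{SlV}. Its complex solutions are
\[
I_j=\int\Phi\,\frac{dx}{x-z_j},\qquad \Phi=\prod_{i=1}^n(x-z_i)^{-\mu_i}.
\]
The case of \cite{V1} is $\ka=2$, $n=2g+1$.

Let $p\nmid\ka\La_1\cdots\La_n$ be a prime, $e$ its order modulo $\ka$, and $q=p^e$. Put $z_0=\infty$,
and let $\mu_0\in(0,1)$ make $\mu_0+\dots+\mu_n$ an integer. For $0\leq i\leq n$ and $j\geq0$ let
$\mu_{i,j}\in(0,1)\cap\frac1\ka\Z$ satisfy $p^j\mu_{i,j}\equiv\mu_i\pmod\Z$. Define
\begin{gather*}
m_{i,j}=p\mu_{i,j+1}-\mu_{i,j}\in\{0,\dots,p-1\},\qquad f_j=\prod_{i=1}^n(x-z_i)^{m_{i,j}},\\
\la_j=\mu_{1,j}+\dots+\mu_{n,j}\notin\Z,\qquad d_j=[\la_j],\qquad g=\min\nolimits_jd_j .
\end{gather*}
These data have period $e$ in $j$. The numbers $m_{i,0},\dots,m_{i,e-1}$ are the base $p$ digits of
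$(q-1)\mu_i$, so they are neither all $0$ nor all $p-1$. We have
\begin{equation}\label{sums}
\sum_{i=0}^n\mu_{i,j}=d_j+1,\qquad \sum_{i=0}^nm_{i,j}=p(d_{j+1}+1)-(d_j+1).
\end{equation}

\subsection{Solutions modulo $p^r$}
Write $[x^l]$ for the coefficient of $x^l$ and $\res=[x^{-1}]$. For $r\geq1$ put
\begin{gather*}
\Phi_{p^r}=f_0f_1^p\cdots f_{r-1}^{p^{r-1}}=\prod_{i=1}^n(x-z_i)^{p^r\mu_{i,r}-\mu_i},\\
P_{p^r}=\Big(\frac{\Phi_{p^r}}{x-z_1},\dots,\frac{\Phi_{p^r}}{x-z_n}\Big)=\sum_lP^l_{p^r}(z)\,x^l .
\end{gather*}
The exponents are congruent to $-\mu_i$ modulo $p^r$, hence positive.

\begin{lem}[cf.\ \cite{SV2,V2}]\label{lem sol}
Let $Y=\sum_{l\geq1}Y_l(z)x^{-l}$ satisfy $\der_xY\equiv\der_iY\equiv0\pmod{p^r}$ for all $i$. Then
$\res P_{p^r}Y$ solves \eqref{KZ} modulo $p^r$.
\end{lem}

\begin{proof}
Modulo $p^r$ the vector $P_{p^r}$ satisfies the differential equations in \eqref{KZ}, and
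$\sum_i\mu_i\Phi_{p^r}Y/(x-z_i)\equiv-\der_x(\Phi_{p^r}Y)$.
\end{proof}

The vectors $I^l_{p^r}=P^{lp^r-1}_{p^r}$, $l=1,\dots,d_r$, are the {\it $p^r$-hypergeometric solutions}.
In Section \ref{sec comp} we assume that $\deg_x\Phi_{p^j}\geq p^j$ for $j=1,\dots,e$, that is,
\begin{equation}\label{H}
p^j(\la_j-1)\geq\la_0,\qquad j=1,\dots,e.
\end{equation}
By Lemma \ref{lem H}, this holds if and only if some $I^l_q$ is nonzero modulo $p$. It implies
$g\geq1$, and for $p\geq\sum\La_i$ it is equivalent to $g\geq1$.

\subsection{Integral solutions, blocks and branches}
Let $k=\overline{\F}_p$, let $W$ be its ring of Witt vectors, and let $\Z_q=W(\F_q)$. Put
$K=k(z_1,\dots,z_n)$ and $G=\Gal(\Ks/K)$. Fix any point $z^\circ\in W^n$, possibly with equal coordinates,
and put $R^\circ=W[[z-z^\circ]]$. An {\it integral solution} is a solution $I\in(R^\circ)^n$ of \eqref{KZ}.
Modulo $p$ it has a unique expansion
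\[
I\equiv\sum_{\alpha\in\Z^n_{\geq0}}(z-z^\circ)^{p\alpha}\,I^{[\alpha]}(z),
\]
where $I^{[\alpha]}\in k[z]^n$ has degree less than $p$ in each variable. We call the $I^{[\alpha]}$ the
{\it blocks} of $I$.

Let $\OO$ and $\OO^\circ$ be the completed strict henselizations of $W[z]_{(p)}$ and $R^\circ_{(p)}$. Fix an
embedding $\OO\subset\OO^\circ$ over $W[z]$. The group $G$ acts on $\OO$, and $\OO/p=\Ks$. Elements of
$\OO/p^s$ are {\it algebraic functions modulo $p^s$}, and their $G$-conjugates are their {\it branches}.

Let $\phi$ be the Frobenius lift which is the usual one on $W$ and raises $z_i-z_i^\circ$ and $x$ to the
$p$-th power. Put $\si=\phi^e$. The operators $\phi,\der_i$ extend to $\OO$ and $\OO^\circ$ and commute with
$G$. The $z_i$ form a $p$-basis of $\OO^\circ/p$, whose largest perfect subfield is $k$. Hence the common
kernel of the $\der_i$ on $\OO^\circ$ is $W$.

The {\it stable rank} of a square matrix $A$ over a field of characteristic $p$ is the rank of
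$AA^{(q)}\cdots A^{(q^N)}$ for large $N$; the powers are taken entrywise. The next lemma is standard.

\begin{lem}\label{lem fix}
Let $R$ be a $p$-adically complete $W$-algebra without $p$-torsion, with a $\Z_q$-linear lift $\si$ of the
$q$-th power map. Let $R/p$ be strictly henselian, and let $A$ be a square matrix over $R$ with stable rank
$\rho$ over the residue field. Then the solutions of $v=A\si(v)$ form a free $\Z_q$-module of rank
$\rho$. A basis remains independent over the residue field, and every solution modulo $p^r$ lifts.
\end{lem}

\begin{proof}
The map $v\mapsto v-Av^{(q)}$ is a surjective \'etale endomorphism of affine space. Over the residue field
its kernel has $q^\rho$ points and spans a space of dimension $\rho$. Now use Hensel's lemma and successive
approximation.
\end{proof}

\section{Cartier-Manin matrices}\label{sec CM}

Sections \ref{sec CM} and \ref{sec irr} use only that $p\nmid\ka$. Their statements therefore remain true
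after a shift of the index $j$.

\subsection{Definition}
Let $L\supset k$ be a field. Identify $L^d$ with
\[
V_d=L((1/x))\big/\big(L[x]+x^{-d-1}L[[1/x]]\big)
\]
by $\xi\mapsto\sum_{m=1}^d\xi_mx^{-m}$. Put $\eps(z)=(1,z,\dots,z^{d-1})$, the class of $1/(x-z)$, and
$\eps(\infty)=(0,\dots,0,1)$. Any $d$ of these vectors are independent.

Call $f=\prod_i(x-z_i)^{m_i}$, with distinct $z_i\in L$, {\it admissible} for $(d',d)$ if all $m_i$ and the
number $m_0=p(d'+1)-(d+1)-\deg f$ lie in $\{0,\dots,p-1\}$. Then $\deg f\geq pd'-d$, and there is a map
\[
\FF:V_{d'}\to V_d,\quad \xi\mapsto f\xi^p=C(f)\,\xi^{(p)},\qquad C(f)_{ml}=[x^{lp-m}]f .
\]
For a subspace or submodule $E$ we denote by $\FF(E)$ the span of its image.

By \eqref{sums}, $f_j$ is admissible for $(d_{j+1},d_j)$. Denote its map and matrix by $\FF_j$ and $C_j$.
The composition $\FF_0\cdots\FF_{e-1}$ is $\xi\mapsto C\xi^{(q)}$, where
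\[
C=\big([x^{lq-m}]\Phi_q\big)_{m,l=1}^{d_0}
\]
is the {\it Cartier-Manin matrix}.

\begin{lem}\label{lem key}
Let $f$ be admissible, $c\in L^{d'}$, $c(x)=\sum_lc_lx^{-lp}$, and let $u$ be the polynomial part of $c(x)f$.
\begin{enumerate}
\item[(i)] If $u\neq0$, then $m_iu(z_i)\ne0$ for some $i\geq1$.
\item[(ii)] If $c\ne0$ and $C(f)c=0$, then the vectors $(\der_iC(f))\,c$ span $L^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $c(x)f=u+\rho$. Since $c'(x)=0$,
\begin{equation}\label{ode}
u'+\rho'=(u+\rho)\sum_i\frac{m_i}{x-z_i}.
\end{equation}
If all $m_iu(z_i)$ vanish, comparison of polynomial parts gives $(u/f)'=0$. The poles of $u/f$ have
orders less than $p$, so there are none. As $\deg u<\deg f$, we get $u=0$. This proves (i).

In (ii) we have $\rho=O(x^{-d-1})$. Hence $u\ne0$, because $\deg(c(x)f)\geq\deg f-pd'\geq-d$. By
\eqref{ode}, $\sum_im_iu(z_i)/(x-z_i)=O(x^{-d-2})$. With (i), this shows that at least $d+2$ of the numbers
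$m_iu(z_i)$ are nonzero. Finally, $(\der_iC(f))c$ is the class of $-m_i(u+\rho)/(x-z_i)$, which is
$-m_iu(z_i)\eps(z_i)$.
\end{proof}

\subsection{The generic point}

\begin{lem}\label{lem gen}
Let the $z_i$ be independent variables, $L=k(z)$, and let $f$ be admissible. Then
$\dim\FF(E)=\min(\dim E,d)$ for every subspace $E\subset L^{d'}$.
\end{lem}

\begin{proof}
The images of a basis of $E$ are the columns of $M=C(f)N$, where $N$ is injective and $\der_iN=0$. If
$Mv=0$ with $v\ne0$, then $(\der_iC(f))Nv=-M\der_iv$. By Lemma \ref{lem key}, $M$ is then surjective.
\end{proof}

\begin{cor}[cf.\ \cite{Bo,Bl}]\label{cor rank}
For $N\geq e$ the subspace $U_j=\FF_j\cdots\FF_{j+N-1}(K^{d_{j+N}})$ of $K^{d_j}$ has dimension $g$ and does
not depend on $N$. The stable rank of $C$ over $K$ is $g$.\qed
\end{cor}

For $g\geq1$ let $o_j$ be the index of the first coordinate which does not vanish on $U_j$.

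\begin{lem}\label{lem o}
We have $\la_1-o_1=\min_{1\leq j\leq e}p^{j-1}(\la_j-1)$. If $o_1=1$, no nonzero linear form with
coefficients in $k$ vanishes on $U_1$.
\end{lem}

\begin{proof}
Take $\xi\in U_{j+1}$ of degree $-o_{j+1}$ in $x$. If $f_j\xi^p$ has negative degree, that degree is at
least $-d_j$, and $o_j=po_{j+1}-\deg f_j$. Otherwise $f_j\xi^p$ has a polynomial part $u\ne0$. Since
$\der_i\res f_j\xi^p=-m_{i,j}u(z_i)$, Lemma \ref{lem key}(i) gives $\res f_j\xi^p\ne0$, that is, $o_j=1$.
As $\deg f_j=p\la_{j+1}-\la_j$, in both cases
\[
\la_j-o_j=\min\big(\la_j-1,\ p(\la_{j+1}-o_{j+1})\big).
\]
The numbers $\la_j-o_j$ are positive and periodic, and the formula follows.

A linear form over $k$ is $\xi\mapsto\res h\xi$ with $h\in k[x]$, $\deg h<d_1$. The space $U_1$ is invariant
under simultaneous translation of $x$ and all $z_i$ by an element of $k$. So the space of those $h$ which
annihilate $U_1$ is translation invariant. If it is nonzero it contains $1$, and then $o_1>1$.
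\end{proof}

\subsection{Nondiagonal divisors}

\begin{lem}\label{lem div}
Let $R$ be the local ring of a prime divisor of $\mathbb A^n_k$ other than $z_a=z_b$, or its strict
henselization, with uniformizer $t$. Let $E\subset R^{d_{j+1}}$ be a direct summand of rank $r$, and let the
columns of $M$ be the images under $\FF_j$ of a basis of $E$. Then either $M$ has rank $\min(r,d_j)$ modulo
$t$, or $r=d_j$ and $\det M$ has a simple zero.
\end{lem}

\begin{proof}
Suppose that $M\bmod t$ has nonzero kernel and nonzero cokernel. The rule $v\mapsto w$, where $Mv=tw$,
defines a linear map from the kernel to the cokernel. Writing $M=C_jN$ as above, we get
\[
(\der_iC_j)Nv\equiv(\der_it)\,w-M\der_iv\pmod t .
\]
By Lemma \ref{lem key}(ii), $w$ spans the cokernel whenever $v\not\equiv0$. Hence the kernel and cokernel
are lines and our map is an isomorphism. This is the second alternative.
\end{proof}

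\subsection{Diagonals}
Let $1\leq a\leq n$, $0\leq b\leq n$, $b\ne a$, and let $R\subset K$ be the local ring of the divisor
$z_a=z_b$. A bar denotes reduction to its residue field. Fix $j$ and write $f,m_i,d',d$ for
$f_j,m_{i,j},d_{j+1},d_j$. Put $\FF=\FF_j$ if $b\ne0$, and $\FF=z_a^{-m_a}\FF_j$ if $b=0$.

\begin{lem}\label{lem diag}
Let $E\subset R^{d'}$ be a direct summand of rank $r$, $1\leq r\leq d$. Let $E^+\subset R^d$ be the saturation
of $\FF(E)$, and $\ell$ the length of $E^+/\FF(E)$. Put $\nu=m_a+m_b-p+1$ and $\eps=\eps(z_b)$.
\begin{enumerate}
\item[(i)] If $\nu\geq0$ and $\eps\in\bar E$, then $\ell=\nu$ and $\eps\in\bar E^+$.
\item[(ii)] Otherwise $\ell=0$; if moreover $r<d$, then $\eps\notin\bar E^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Let first $b\neq0$ and $t=z_b-z_a$. Over the residue field, multiplication by $x-z_b$ gives maps
$\pi:V_d\to V_{d-1}$ and $\pi:V_{d'}\to V_{d'-1}$ with kernels spanned by $\eps$. The maps $\bar\FF$ and
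$\pi\bar\FF$ are given by the polynomials $\bar f$ and $(x-z_b)\bar f$, whose exponents at $z_b$ are
$p+\nu-1$ and $p+\nu$. If such an exponent is less than $p$, the polynomial is admissible. Otherwise it
becomes admissible after division by $(x-z_b)^p$, and the map is $\pi$ followed by the map of this
admissible polynomial. So Lemma \ref{lem gen} gives
\begin{align*}
\dim\bar\FF(\bar E)&=\begin{cases}r,&\nu\leq0,\\ \dim\pi\bar E,&\nu>0,\end{cases}\\
\dim\pi\bar\FF(\bar E)&=\begin{cases}\min(r,d-1),&\nu<0,\\ \min(\dim\pi\bar E,d-1),&\nu\geq0.\end{cases}
\end{align*}
This proves (ii).

Let $\nu\geq0$. The $m$-th coordinate of $\FF(\eps)$ is the residue of $x^{m-1}f/(x-z_b)^p$ at $z_b$.
Expanding $(x-z_a)^{m_a}=(x-z_b+t)^{m_a}$, we find
\[
\FF(\eps)\equiv t^\nu\binom{m_a}{\nu}\prod_{i\ne 0,a,b}(z_b-z_i)^{m_i}\cdot\eps\pmod{t^{\nu+1}}.
\]
Since $\nu<p$, the same holds for $\FF(v_1)$ whenever $v_1\equiv\eps\pmod t$. In case (i) choose a basis
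$v_1,\dots,v_r$ of $E$ with such a $v_1$. The vectors $\pi\bar\FF(v_2),\dots,\pi\bar\FF(v_r)$ are independent
by the second dimension formula. Hence $t^{-\nu}\FF(v_1),\FF(v_2),\dots,\FF(v_r)$ is a basis of $E^+$, which
proves (i).

Now let $b=0$. Invariantly, $V_d=H^1(\mathbb P^1,\mc O(-d-1))$, and $\FF$ is Frobenius followed by
multiplication by a binary form, primitive over $R$, with divisor $\sum_{i=0}^nm_i[z_i]$. The line through
$\eps(z)$ is the kernel of multiplication by a linear form vanishing at $z$. Choose $c\ne0,a$ and pass to
the coordinate $z_c+1/(x-z_c)$. This change does not involve $z_a$, the $n$ finite marked points are again
independent generators of $K$, and $z_0$ is one of them. We are in the previous case.
\end{proof}

\section{Irreducibility of the Cartier-Manin equation}\label{sec irr}

\subsection{Degrees of subbundles}
Fix $a\geq1$ and regard $K$ as the function field of the projective $z_a$-line over $k(z_i:i\ne a)$. A
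subspace $E\subset K^d$ of dimension $r$ defines a subbundle $\mc E$ of the trivial bundle on this line.
Let $-D(E)\leq0$ be its degree. Let $B(E)$ be the set of $b\in\{0,\dots,n\}\setminus\{a\}$ such that the
fiber of $\mc E$ at $z_a=z_b$ contains $\eps(z_b)$. The bundle $\mc E^*$ is globally generated, so
$h^0(\mc E^*)=D(E)+r$, and all fibers of $\mc E$ lie in one space of at most this dimension. Hence
\begin{equation}\label{bound}
\min(|B(E)|,d)\leq D(E)+r .
\end{equation}

Let $E\subset K^{d_{j+1}}$ have dimension $r$, $1\leq r\leq d_j$, and let $E^+=\FF_j(E)$. The map $\FF_j$
embeds the Frobenius pull-back of $\mc E$ into $\mc E^+(m_{a,j})$. Comparing degrees and using Lemma
\ref{lem diag}, we obtain
\begin{equation}\label{deg}
D(E^+)+\delta=pD(E)+rm_{a,j}-\sum_{b\in B}(m_{a,j}+m_{b,j}-p+1).
\end{equation}
Here $B=\{b\in B(E): m_{a,j}+m_{b,j}\geq p-1\}$, and $\delta$ is the degree of the cokernel away from the
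points $z_b$. If $r<d_j$, then $\delta=0$ and $B(E^+)=B$, by Lemmas \ref{lem div} and \ref{lem diag}.

\begin{lem}\label{lem pos}
Let $1\leq r\leq d_j$, $D\geq0$ and $B\subset\{0,\dots,n\}\setminus\{a\}$ satisfy
$\min(|B|,d_j)\leq D+r$. Then, unless $r=d_j=n-1$,
\[
\Delta_j(D,B):=D+r\mu_{a,j}-\sum_{b\in B}(\mu_{a,j}+\mu_{b,j}-1)>0 .
\]
\end{lem}

\begin{proof}
We omit the index $j$. The case $B=\emptyset$ is clear. If $0<|B|\leq D+r$, then
$\Delta\geq D(1-\mu_a)+\sum_B(1-\mu_b)>0$. Otherwise $|B|>D+r\geq d$, and by \eqref{sums}
\[
\Delta=(D+r-d)+(|B|-r-1)(1-\mu_a)+\sum_{b\notin B\cup\{a\}}\mu_b .
\]
The three terms are nonnegative. If they all vanish, then $n=|B|=r+1$, $D=0$ and $r=d$.
\end{proof}

\subsection{The irreducibility theorem}
Let $\bar T\subset(\Ks)^{d_0}$ be the set of solutions of the {\it Cartier-Manin equation}
$\xi=C\xi^{(q)}$. It is an $\F_q$-space of dimension $g$, and $\bar T\ox_{\F_q}\Ks=U_0\ox_K\Ks$.

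\begin{thm}\label{thm irr}
If $g\geq1$, the representation of $G$ on $\bar T$ is absolutely irreducible.
\end{thm}

\begin{proof}
Suppose that $\bar T\ox k$ has a $G$-stable subspace of dimension $r$, $0<r<g$. Its $\Ks$-span descends to an
$r$-dimensional subspace $E_0\subset K^{d_0}$. The stable subspace is defined over a finite field, so $E_0$
is fixed by a power of $\FF_0\cdots\FF_{e-1}$. We get a periodic sequence of $r$-dimensional subspaces
$E_j\subset K^{d_j}$ with $E_j=\FF_j(E_{j+1})$.

Since $r<d_j$, we have $B(E_j)\subset B(E_{j+1})$ for all $j$. By periodicity these sets are equal to one
set $B$. Substituting $m_{i,j}=p\mu_{i,j+1}-\mu_{i,j}$ in \eqref{deg} gives
\[
\Delta_j(D(E_j),B)=p\,\Delta_{j+1}(D(E_{j+1}),B).
\]
By periodicity these numbers vanish. This contradicts \eqref{bound} and Lemma \ref{lem pos}.
\end{proof}

\subsection{Zeros of the determinant}
The next lemma is needed only in Section \ref{sec gal}.

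\begin{lem}\label{lem exist}
Let $1\leq g\leq n-2$ and $d_0=g<d_j$ for $0<j<e$. Then $\det C$ vanishes on some nondiagonal prime divisor
of $\mathbb A^n_k$.
\end{lem}

\begin{proof}
Suppose not. This supposition is a projectively invariant property of configurations of $n+1$ distinct
points, so any index $a\in\{0,\dots,n\}$ can serve as the moving one. Put $E_e=K^g$ and
$E_j=\FF_j(E_{j+1})$. For $0\leq j\leq e$ put $D_j=D(E_j)$, so that $D_0=D_e=0$, and
\[
B_j=\{b\ne a:\ m_{a,i}+m_{b,i}\geq p-1\ \text{ for } j\leq i<e\}.
\]
Then $B_0\subset B_1\subset\cdots$ and $B_j=B(E_j)$ for $j\geq1$. With $\bar m=p-1-m$, formula \eqref{deg}
reads
\begin{equation}\label{Dj}
D_j=pD_{j+1}+(g-|B_j|)\,m_{a,j}+\sum_{b\in B_j}\bar m_{b,j},\qquad 0\leq j<e .
\end{equation}
If $B_0=B_{e-1}$, these equations give $\Delta_0(0,B_0)=q\Delta_0(0,B_0)$, contrary to Lemma \ref{lem pos}.
Thus $e\geq2$, and $|B_0|<n$ for every $a$.

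Call $a$ {\it small} if $|B_0|\leq D_1+g$. For small $a$, \eqref{Dj} gives $D_1=0$. Then $|B_1|\leq g$ by
\eqref{bound}, then $D_2=0$, and so on. Hence $|B_j|\leq g$ for $j<e$, and all terms in \eqref{Dj} vanish. No
index has all digits $p-1$, so $B_0=\emptyset$ and $m_{a,0}=0$. Some digit of $a$ is nonzero, so the set
$A=B_{e-1}$ has $g$ elements, and $m_{b,e-1}=p-1$ for $b\in A$. By \eqref{sums}, the digits $m_{b,e-1}$ with
$b\notin A$ have sum less than $p-1$. Hence every index outside $A$, taken as the moving one, has
$B_{e-1}=A$ and is small. It follows that $\sum_im_{i,0}\leq g(p-1)$, which contradicts \eqref{sums}.

So no $a$ is small, and $|B_0|>D_1+g\geq d_1>g$ by \eqref{bound}. By \eqref{sums}, equation \eqref{Dj} for
$j=0$ becomes
\[
0=p(D_1+g-d_1)+(|B_0|-g-1)\,\bar m_{a,0}+\sum_{b\notin B_0\cup\{a\}}m_{b,0}.
\]
All terms vanish. Hence $m_{a,0}=p-1$ for every $a$, and then the last sum is empty. This contradicts
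$|B_0|<n$.
\end{proof}

\section{$p$-Adic cycles}\label{sec cyc}

\subsection{Definition}
Let $R$ be one of the rings $\OO$, $\OO^\circ$, $R^\circ$, $W=R^\circ/(z-z^\circ)$. Put $N=R((1/x))/R[x]$. For
$s\geq0$ put $\Theta_s=\Phi_q^{\,q^s}$ and
\[
T_s(R)=\{Y\in N/pq^sN:\ Y=\Theta_s\si(Y)\}.
\]
Define the {\it Cartier-Manin matrix of level $s$} by
\[
C^{[s]}_{ml}=[x^{lq-m}]\,\Theta_s,\qquad 1\leq m,l<q^s\la_0 .
\]
Thus $C^{[0]}=C$. If $l>q^s\la_0$, then $\Theta_sx^{-lq}$ has degree less than $-l$. So $1-\Theta_s\si$ is
bijective on the series in the monomials $x^{-l}$, $l>q^s\la_0$. Truncation therefore identifies $T_s(R)$
with the set of solutions of $v\equiv C^{[s]}\si(v)\pmod{pq^s}$.

We have $\si(\Theta_s)\equiv\Theta_{s+1}\pmod{pq^s}$. Hence $Y\mapsto\Theta_sY$ and $Y\mapsto\si(Y)$ are
mutually inverse maps between the solutions modulo $pq^s$ of the equations of levels $s+1$ and $s$. A
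{\it cycle} is a sequence $\ga=(Y_s)$ with $Y_s\in T_s(R)$ and $Y_s=\Theta_sY_{s+1}$. By Lemma \ref{lem fix},
the cycles form a free $\Z_q$-module $T(R)$ with $T(R)/pq^s=T_s(R)$. Its rank is the stable rank of $C$
over the residue field of $R$. The same lemma shows that
\[
T:=T(\OO)=T(\OO^\circ),\qquad T/p=\bar T,\qquad T(W)\simeq T(R^\circ)\subset T .
\]

\subsection{Integrals over cycles}
For a cycle $\ga$ define $I^\ga\in R^n$ and $J^\ga\in R^{d_0}$ by
\begin{equation}\label{IJ}
I^\ga\equiv\res P_{q^s}Y_s,\qquad J^\ga_m\equiv\res x^{m-1}\Phi_{q^s}Y_s\pmod{pq^s},\qquad s\geq1 .
\end{equation}
These congruences are compatible because $\Phi_{q^{s+1}}=\Phi_{q^s}\Theta_s$. Modulo $p$, $J^\ga$ is the
truncation of $Y_0$. We extend the notation $W$-linearly to $T\ox W$.

Let $\der$ be $\der_x$ or $\der_i$. Then $\der\Theta_s\equiv0\pmod{q^s}$, and $\der\si(Y)$ is a multiple of
$q\,\si(\der Y)$. Iterating the equation of $Y_s$, we get $\der Y_s\equiv0\pmod{q^s}$. By Lemma \ref{lem sol},
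$I^\ga$ solves \eqref{KZ}. The identity $\res\der_x(x^m\Phi_{q^s}Y_s)=0$ gives in the limit
\begin{equation}\label{JI}
(m-\la_0)J^\ga_m=\sum_i\mu_i\Big(z_i^mI^\ga_i+\sum_{l<m}z_i^{m-l}J^\ga_l\Big).
\end{equation}
So $I^\ga$ determines $J^\ga$, and $\ga\mapsto I^\ga$ is injective on $T\ox W$.

For $Y\in\OO((1/x))$ put
\[
\Pi(Y)=\Big(\res\frac Y{x-z_i}\,;\ \res x^{m-1}Y\Big)_{1\leq i\leq n,\ 1\leq m\leq d_0}\in\OO^{n+d_0}.
\]
Let $\mc Q_r$ be the $\OO$-span of the vectors $\Pi(\Phi_{p^r}x^{-lp^r})$, $1\leq l\leq d_r$. Their first $n$
coordinates are the $I^l_{p^r}$. Let $\mc Z$ be the $\OO$-span of the vectors $(I^\ga;J^\ga)$, $\ga\in T$. It is
a direct summand of rank $g$.

\begin{lem}\label{lem span}
The modules $\mc Q_{es}$ and $\mc Z$ have the same image modulo $p^s$.
\end{lem}

\begin{proof}
Let $\mc A_r$ be the ring of all $Y\in\OO((1/x))$ with $\der_xY\equiv0\pmod{p^r}$. Put
$\mc M_r=\Pi(\Phi_{p^r}\mc A_r)$ for $r\geq1$ and $\mc M_0=\OO^{n+d_0}$. We have
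\[
f_{r-1}^{p^{r-1}}\in\mc A_{r-1},\qquad \mc A_r\subset\OO((x^{-p^r}))+p\mc A_{r-1}.
\]
Also $\Pi(\Phi_{p^r}x^{-lp^r})=0$ for $l\leq0$, and for $l>d_r$ by degree. Together with \eqref{IJ} this gives
\[
\mc Z+\mc Q_r\subset\mc M_r\subset\mc M_{r-1},\qquad \mc M_r\subset\mc Q_r+p\mc M_{r-1}.
\]
If $d_r=g$, the image of $\mc M_r$ in $\mc M_{r-1}/p\mc M_{r-1}$ has dimension at most $g$, while that of
$\mc Z$ has dimension $g$. Then $\mc M_r\subset\mc Z+p\mc M_{r-1}$. This happens at least once in each
period, so
\[
\mc Q_{es}\subset\mc M_{es}\subset\mc Z+p^s\mc M_0,\qquad \mc M_{es-1}\subset\mc Z+p^{s-1}\mc M_0 .
\]
Hence $\mc Z\subset\mc Q_{es}+p\mc Z+p^s\mc M_0$, and Nakayama's lemma finishes the proof.
\end{proof}

Modulo $p$ we have $Y_1=Y_0^q$. So \eqref{IJ} gives, for $\ga\in T$,
\begin{equation}\label{modp}
I^\ga\equiv\sum_{l=1}^{d_1}(\xi^\ga_l)^p\,I^l_p\pmod p,\qquad \xi^\ga=\FF_1\cdots\FF_{e-1}(J^\ga).
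\end{equation}
The vectors $\xi^\ga$ span $U_1\ox\Ks$. In the notation of Lemma \ref{lem key} for $f=f_0$ we have
$\sum_lc_lI^l_p=(u(z_i))_i$. By part (i) of that lemma, over any extension of $K$,
\begin{equation}\label{indep}
\sum_lc_lI^l_p=0\quad\Longleftrightarrow\quad c_l=0\ \text{ whenever }\ lp\leq\deg f_0 .
\end{equation}

\begin{lem}\label{lem H}
The following are equivalent: condition \eqref{H}; some $I^\ga$, $\ga\in T$, is nonzero modulo $p$; some
$I^l_q$ is nonzero modulo $p$.
\end{lem}

\begin{proof}
The last two conditions are equivalent by Lemma \ref{lem span}. If $g=0$, all three fail. Let $g\geq1$. By
\eqref{modp} and \eqref{indep}, the second condition means $po_1\leq\deg f_0=p\la_1-\la_0$. By Lemma
\ref{lem o} this is \eqref{H}.
\end{proof}

\section{Comparison of integral and polynomial solutions}\label{sec comp}

\subsection{De Rham cohomology}\label{sec dR}
Let $X$ be the smooth projective curve $y^\ka=\prod_i(x-z_i)^{\La_i}$ over $W[z,(z_a-z_b)^{-1}]$. Let
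$H_j\subset H^1_{dR}(X)$ be the eigenspace on which the covering group acts as it does on the function
$y_j=\prod_i(x-z_i)^{\mu_{i,j}}$. It has rank $n-1$, the Gauss-Manin connection $\nabla$, and the Hodge
subbundle $\Fil_j$. The quotient $H_j/\Fil_j\subset H^1(X,\mc O_X)$ has the basis $y_jx^{-m}$,
$1\leq m\leq d_j$. We use three standard facts.
\begin{enumerate}
\item[(a)] After inverting $p$, cup product with the classes $\Phi\,dx/(x-z_i)$ identifies the flat sections
of $H_0$ with the solutions of \eqref{KZ}; see \cite{DM,SV1}.
\item[(b)] After $p$-adic completion, crystalline Frobenius gives $\phi$-semilinear maps
$F:H_{j+1}\to H_j$ with $\nabla_iF=p(z_i-z_i^\circ)^{p-1}F\nabla_i$. We have $F(\Fil_{j+1})\subset pH_j$, and
$F(H_{j+1})$ and $p^{-1}F(\Fil_{j+1})$ together generate $H_j$; see \cite{M,BO}. Modulo $p$, the map induced
by $F$ on the quotients by $\Fil$ is $\FF_j$, since $y_{j+1}^p=y_jf_j$.
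\item[(c)] At any point of the base, and for any nonzero $u$ in the fiber of $\Fil_j$, the vectors
$\nabla_iu$ span the fiber of $H_j/\Fil_j$.
\end{enumerate}
To see (c), let $v\ne0$ be a linear form on the fiber of $H_j/\Fil_j$, that is, a regular differential with
the opposite character. The Kodaira-Spencer formula \cite{K1} gives
$v(\nabla_iu)=\pm\ka\,\mathrm{Res}_{x=z_i}(uv/dx)$. Here $uv$ is a nonzero quadratic differential on
$\mathbb P^1$ with at most simple poles at $z_0,\dots,z_n$ and no other poles. It has at least four poles,
so one of these residues is nonzero.

Let $\mc T_j$ be the set of fixed vectors of $F^e$ in $H_j\ox\OO^\circ$. By Lemma \ref{lem fix} it is a free
$\Z_q$-module of rank $g$ and lies in $H_j\ox\OO$. The maps $F:\mc T_{j+1}\to\mc T_j$ are semilinear
$G$-isomorphisms.

\begin{lem}\label{lem all}
Let $g\geq1$. Then the $\Z_q[G]$-modules $T$ and $\mc T_0$ are isomorphic. If \eqref{H} holds, every solution
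of \eqref{KZ} in $(\OO^\circ)^n$ is $I^\ga$ for a unique $\ga\in T\ox W$.
\end{lem}

\begin{proof}
The flat sections of $H_j\ox\OO^\circ$ form a free $W$-module $S_j$ of finite rank. Let $h\in S_{j+1}$ and
$Fh\equiv0\pmod p$. By (b), $h\bmod p$ lies in $\Fil_{j+1}$. It is flat and $d_{j+1}\geq1$, so it is zero by
(c). Thus $F^e$ is injective on $S_0/p$, hence bijective on $S_0$, and $S_0$ has a basis contained in
$\mc T_0$. So $S_0$ has rank at most $g$. The $I^\ga$ supply $g$ independent solutions. By (a), the space of
solutions over $\OO^\circ[1/p]$ is therefore
\[
T\ox W[1/p]\simeq\mc T_0\ox W[1/p].
\]
It follows that there is a $G$-homomorphism $T\to\mc T_0$ which is nonzero modulo $p$. By Theorem
\ref{thm irr} it is an isomorphism.

Under \eqref{H}, the $G$-map $\bar T\ox k\to(\Ks)^n$, $\ga\mapsto I^\ga$, is nonzero by Lemma \ref{lem H}. By
Theorem \ref{thm irr} it is injective. Hence $I^\ga\in(\OO^\circ)^n$ only if $\ga\in T\ox W$.
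\end{proof}

\subsection{Decomposition into polynomial solutions}

\begin{thm}\label{thm form}
Assume \eqref{H}. The map $\ga\mapsto I^\ga$ identifies $T(R^\circ)\ox W$ with the module of integral
solutions at $z^\circ$. Its rank is the stable rank of $C(z^\circ)$ modulo $p$.

Let $s\geq1$ and $\ga\in T(R^\circ)$. Let $v$ be the truncation of $Y_s$ evaluated at $z^\circ$; this can be any
constant vector with $v\equiv C^{[s]}(z^\circ)\si(v)\pmod{pq^s}$. Then, modulo $q^s$,
\begin{equation}\label{form}
I^\ga\equiv\lim_{r\to\infty}\ \sum_{l_0,\dots,l_r}P^{l_0-1}_{q^s}\;C^{[s]}_{l_0l_1}\,
\si\big(C^{[s]}_{l_1l_2}\big)\cdots\si^{r-1}\big(C^{[s]}_{l_{r-1}l_r}\big)\,\si^r(v_{l_r}).
\end{equation}
The $r$-th sum agrees with $I^\ga$ in degrees less than $q^r$. For $r\geq s$ each of its terms is a
polynomial solution of \eqref{KZ} modulo $q^s$.
\end{thm}

\begin{proof}
Let $I$ be an integral solution. By Lemma \ref{lem all}, $I=I^\ga$ with $\ga\in T\ox W$. By \eqref{JI}, the
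entries of $J^\ga$ lie in $R^\circ[1/p]\cap\OO^\circ=R^\circ$. So $\ga\bmod p$ lies in
$(\bar T\ox k)\cap(R^\circ/p)^{d_0}$. This $k$-space is stable under $\xi\mapsto C\xi^{(q)}$, which acts on
$\bar T\ox k$ as $1\ox\si$. It is therefore spanned by fixed vectors, that is, by $T(R^\circ)/p$. Thus $I$
differs from an element of $T(R^\circ)\ox W$ by $p$ times an integral solution. Nakayama's lemma gives the
first assertion.

To get \eqref{form}, iterate the equation of $Y_s$ $r$ times and substitute in \eqref{IJ}. The truncation of
$\si^r(Y_s)$ agrees with $\si^r(v)$ in degrees less than $q^r$.

Let $c$ be the factor of $P^{l_0-1}_{q^s}$ in one term. All derivatives of $\Theta_s$ vanish modulo $q^s$, so
$\der_ic\equiv0$ and $(lq-m)C^{[s]}_{ml}\equiv0$. Hence
$l_0c\equiv ql_1c\equiv\dots\equiv q^rl_rc\equiv0$ for $r\geq s$. Apply Lemma \ref{lem sol} to $Y=cx^{-l_0}$.
\end{proof}

\begin{rem}
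Let $d_0=g$, as in the hyperelliptic case. The matrix $A_s=([x^{lq^s-m}]\Phi_{q^s})_{m,l=1}^g$ is congruent
to $C\si(C)\cdots\si^{s-1}(C)$ modulo $p$, so it is invertible over $\OO$. By Lemma \ref{lem span},
\[
I^\ga\equiv\sum_{l=1}^g\big(A_s^{-1}J^\ga\big)_l\;I^l_{q^s}\pmod{p^s}.
\]
Here $J^\ga_m$ is given by \eqref{form} with $[x^{l_0-m}]\Phi_{q^s}$ in place of $P^{l_0-1}_{q^s}$. These are
the coefficients asked for in \cite{VV2}.
\end{rem}

\subsection{Polynomial solutions from one integral solution}

\begin{thm}\label{thm main}
Assume \eqref{H}. Let $I$ be any integral solution, at any point $z^\circ\in W^n$, with
$I\not\equiv0\pmod p$.
\begin{enumerate}
\item[(i)] For every $s\geq1$ the solution $I$ is algebraic modulo $p^s$. Its branches and the
$q^s$-hypergeometric solutions generate the same submodule of $(\OO/p^s)^n$.
\item[(ii)] Every block of $I$ is a $k$-linear combination of $p$-hypergeometric solutions. The blocks span
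all $p$-hypergeometric solutions if and only if
\begin{equation}\label{star}
p^{j-1}(\la_j-1)\geq\la_1-1,\qquad 1<j\leq e .
\end{equation}
This holds if $p\equiv1\pmod\ka$ or $p\geq\ka(n-2)$.
\item[(iii)] If $p\geq\sum\La_i$, the module in {\rm(i)} is free of rank $g$. In this case the branches
modulo $p$ span all $p$-hypergeometric solutions if and only if $d_1=g$.
\end{enumerate}
\end{thm}

By Lemma \ref{lem H}, part (i) cannot hold without \eqref{H}.

\begin{proof}
By Theorem \ref{thm form}, $I=I^\ga$ with $\ga\in T(R^\circ)\ox W$. So $I\in\OO^n$. By Theorem \ref{thm irr}
and Nakayama's lemma, the conjugates of $\ga$ generate $T\ox W$. Now (i) follows from Lemma \ref{lem span}.

By \eqref{modp}, $I\equiv\sum_l\xi_l^pI^l_p$, where $\xi\in(R^\circ/p)^{d_1}$ is a nonzero $k$-linear
combination of vectors $\xi^{\ga'}$, $\ga'\in T(R^\circ)$. Write $\xi=\sum_\alpha\xi_\alpha(z-z^\circ)^\alpha$.
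Each $I^l_p$ has degree less than $p$ in each variable, so
\[
I^{[\alpha]}=\sum_l\xi_{\alpha,l}^p\,I^l_p .
\]
By Lemma \ref{lem o}, condition \eqref{star} means $o_1=1$. By Theorem \ref{thm irr}, the conjugates of $\xi$
span $U_1\ox\Ks$. So if $o_1=1$, Lemma \ref{lem o} shows that the coordinates of $\xi$ are independent over
$k$. Then the $\xi_\alpha$ span $k^{d_1}$. If $o_1>1$, the first coordinate of $\xi$ is zero. Since
$\deg f_0\geq p$ by \eqref{H}, \eqref{indep} shows that $I^1_p$ is not in the span of the blocks. In this case
$n-2>\la_1-o_1\geq p/\ka$ by Lemma \ref{lem o}. This proves (ii).

If $p\geq\sum\La_i$, then $\deg f_0=p\la_1-\la_0\geq pd_1$. By \eqref{indep} the $d_1$ vectors $I^l_p$ are
independent over $\Ks$. By \eqref{modp} the reductions of the $I^{\ga'}$, $\ga'\in T$, span a $g$-dimensional
subspace of their span. This proves (iii).
\end{proof}

\begin{exmp}
Let $\ka=7$, $n=8$, $\La_i=1$, $p=13$. Then $e=2$, $\la_0=8/7$, $\la_1=48/7$ and $o_1=5$. There are six
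independent $p$-hypergeometric solutions, but only $I^5_p$ and $I^6_p$ occur in the reduction of an integral
solution. So the inequality $p>n$, used in \cite{SlV}, cannot replace \eqref{star}.
\end{exmp}

\section{The Galois group}\label{sec gal}

\begin{thm}\label{thm gal}
Let $p$ be odd and $1\leq g\leq n-2$. Assume that $d_j=g$ for exactly one $j$ modulo $e$, which is automatic
if $p\equiv1\pmod\ka$. Then the homomorphism $G\to GL(T)\simeq GL_g(\Z_q)$ is surjective.
\end{thm}

The proof occupies the next three subsections. By Lemma \ref{lem all} we may replace $T$ by any $\mc T_j$.
Shifting the index $j$, we assume that $d_0=g$ and work with $\mc T_0$. Projection to $H_0/\Fil_0$ identifies
$\mc T_0/p$ with $\bar T$.

Let $R\subset\Ks$ be the strict henselization of the local ring of a divisor given by Lemma \ref{lem exist}.
Let $L$ be its fraction field and $G_0=\Gal(\Ks/L)$ the inertia group. We use the following fact of
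Artin-Schreier theory twice.
\begin{enumerate}
\item[(AS)] Let $y_i-y_i^q=w_i$, $1\leq i\leq r$, with $w_i$ in a field $L'\supset k$. If the Galois group of
these equations is not all of $\F_q^r$, then a nontrivial $\F_q$-linear combination of the $w_i$ equals
$u^p-u$ with $u\in L'$.
\end{enumerate}

\subsection{The image modulo $p$}
By Lemma \ref{lem div}, $C=C_0N$, where $\der_iN=0$ and $N$ has rank $g$ over the residue field of $R$.
The same lemma shows that $\det C$ has a simple zero, and that each $\FF_j$ takes direct summands of rank
$g-1$ to direct summands of rank $g-1$. So $C$ has stable rank $g-1$ over the residue field. Hence $R^g$ has
a basis $v_1,\dots,v_g$ with $v_2,\dots,v_g\in\bar T$. In this basis the matrix of $\xi\mapsto C\xi^{(q)}$ is
\begin{equation}\label{A}
A=\begin{pmatrix}t&0\\ \alpha&1\end{pmatrix},\qquad \alpha=(\alpha_2,\dots,\alpha_g)^{\top},
\end{equation}
where $t$ is a uniformizer. The vector $w=(1,-\alpha_2,\dots,-\alpha_g)^{\top}$ satisfies
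$Aw\equiv0\pmod t$. If $V$ is the matrix of the basis, then $VA=C_0NV^{(q)}$. Differentiating, we get
\[
V(\der_iA)w\equiv(\der_iC_0)NV^{(q)}w\pmod t .
\]
By Lemma \ref{lem key}(ii), the differentials $dt,d\alpha_2,\dots,d\alpha_g$ are independent modulo $t$.

The Cartier-Manin equation now reads
\[
y_1=ty_1^q,\qquad y_i-y_i^q=\alpha_iy_1^q\quad(i\geq2).
\]
For $y_1\ne0$ the field $L(y_1)$ is totally ramified of degree $q-1$ over $L$. Suppose that
$\beta y_1^q=u^p-u$ in this field, where $\beta$ is a nontrivial $\F_q$-combination of the $\alpha_i$. Then
$\beta$ is a $p$-th power modulo $t$, so $d\beta$ is proportional to $dt$ modulo $t$. This is impossible. By
(AS), the image of $G_0$ in $GL(\bar T)$ has order $(q-1)q^{g-1}$. It therefore consists of all automorphisms
which fix $v_2,\dots,v_g$.

By Theorem \ref{thm irr}, the $G$-conjugates of this fixed hyperplane have zero intersection. So $g$ of them
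are the coordinate hyperplanes of some basis. In that basis the image of $G$ contains all diagonal and all
elementary matrices. Hence it equals $GL(\bar T)$.

\subsection{The determinant modulo $p^2$}
Let $\tilde R\subset\OO$ be the $p$-adically completed strict henselization of $W[z]$ with $\tilde R/p=R$.
Lift the $v_i$ to $H_0\ox\tilde R$, so that $H_0\ox\tilde R=\tilde R^g\oplus\Fil_0$. The matrix of $F^e$ has
the form
\[
\begin{pmatrix}A&pB\\A'&pB'\end{pmatrix},
\]
where $A$ now denotes a lift of \eqref{A}. Let the columns of $\binom{Y}{Y'}$ be a basis of $\mc T_0$. Then $Y$
is invertible over $\OO$, $Y=A\si(Y)+pB\si(Y')$, and $Y'\equiv A'A^{-1}Y\pmod p$. So $y=\det Y$ satisfies
\begin{equation}\label{dety}
y\equiv\det A\cdot(1+p\chi)\,\si(y)\pmod{p^2},\qquad \chi=\tr\big(A^{-1}B\,\si(A'A^{-1})\big).
\end{equation}

\begin{lem}\label{lem chi}
In $L$ we have $\chi=\theta^pt^{-q}+\eta\,t^{\nu-q-1}+O(t^{-1})$, where $\theta\in R$, $\eta\in R^\times$,
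$p\,|\,\nu$ and $0\leq\nu\leq(q-p)/(p-1)$.
\end{lem}

\begin{proof}
We work in $H_j\ox R$. By (b) and Lemma \ref{lem div}, the vectors $F^ev_i$ are independent modulo $t$. Since
$Aw\equiv0$, the vector $u=A'w\in\Fil_0$ is nonzero modulo $t$. The first column of $A'A^{-1}$ is $u/t$, and
the other columns are regular. Let $\tilde u\in\Fil_0\ox\tilde R$ lift $u$, and put
$h_j=p^{-1}F^{e-j}\tilde u\bmod p$ for $0\leq j<e$. The first row of $A^{-1}$ is $(1/t,0,\dots,0)$, so
\[
\chi=t^{-q-1}\beta+O(t^{-1}),
\]
where $\beta$ is the $v_1$-coordinate of $h_0$.

For a $\nabla$-stable direct summand $\mc V\subset H_j\ox R$, the projection $\mc V\to R^{d_j}$ satisfies the
conclusion of Lemma \ref{lem div}. Indeed, let $h=u'+tw'\in\mc V$, with $u'\in\Fil_j$ nonzero modulo $t$. Then
$\nabla_iu'\equiv\nabla_ih-(\der_it)w'\pmod t$. By (c), $w'$ spans the cokernel modulo $t$, and the proof of
that lemma applies.

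We claim, by descending induction on $j$, that
\[
h_j=\sum_{i=1}^g\theta_{ij}^p\,F^{e-j}v_i+t^{\nu_j}h_j',\qquad\theta_{ij}\in R,
\]
where the $F^{e-j}v_i$ and $h'_j$ form a basis of a $\nabla$-stable direct summand $\mc V_j$, $\nu_{e-1}=0$, and
$\nu_{j-1}\in\{p\nu_j,\,p\nu_j+p\}$. For $j=e-1$ take $h'_j=h_j$ and use (b); note that $\nabla_ih_{e-1}$ is a
multiple of $F\nabla_iu$, which lies in the span of the $Fv_l$.

Let the claim hold for some $j\geq1$, so that $d_j\geq g+1$. The $F^{e-j}v_i$ project to a basis of a direct
summand of $R^{d_j}$. By the previous observation, modulo this summand $h'_j$ projects to $h''$ or to $th''$,
with $h''$ nonzero modulo $t$. Now apply $F$. It kills $\Fil_j$, takes a basis of a direct summand of
$R^{d_j}$ to a basis of a direct summand, and has flat values. This gives the claim for $j-1$, with
$h'_{j-1}=Fh''$.

Finally $\mc V_0$ has rank $g+1>d_0$, so it projects onto $R^g$. The $v_1$-coordinates of the $F^ev_i$ are
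$t,0,\dots,0$. Hence that of $h'_0$ is a unit $\eta$, and $\beta=\theta_{10}^p\,t+\eta\,t^{\nu_0}$.
\end{proof}

Consider the homomorphism
\[
\psi:\OO^\times\to\Ks,\qquad \psi(c)=\frac1p\Big(\frac{\phi(c)}{c^p}-1\Big)\bmod p .
\]
It depends only on $c$ modulo $p^2$. It satisfies $\psi(\si c)=\psi(c)^q$ and $\psi(1+pc)=c^p$. By \eqref{dety},
\[
\psi(y)-\psi(y)^q=\chi^p+\psi(\det A),\qquad \psi(\det A)=O(t^{-p}).
\]
Modulo elements $u^p-u$, a $p$-th power may be replaced by its root. So by Lemma \ref{lem chi}, any
$\F_q^\times$-multiple of $\chi^p+\psi(\det A)$ is equivalent to
\[
\eta't^{\nu-q-1}+O(t^{-q/p})+O(t^{-p}),\qquad\eta'\in R^\times .
\]
The number $q+1-\nu$ is prime to $p$. It exceeds $p$ and $q/p$, since it is $p+1$ for $e=1$ and is greater
than $q/2$ for $e\geq2$. An element with a pole of this order is not of the form $u^p-u$. By (AS), the map
$\tau\mapsto\tau\psi(y)-\psi(y)=\psi(\det\tau)$ takes $G_0$ onto $\F_q$. We already know that $\det$ takes
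$G_0$ onto $\F_q^\times$. Hence it takes $G_0$ onto $(\Z_q/p^2)^\times$.

\subsection{End of the proof}
By Lemma \ref{lem fix} for $\tilde R$, the group $G_0$ fixes pointwise a direct summand of $\mc T_0$ of rank
$g-1$. Given $c\in\F_q$, choose $\tau\in G_0$ with $\det\tau\equiv-(1+pc)\pmod{p^2}$. As
$\det\tau\not\equiv1\pmod p$, $\tau$ is diagonalizable. So $\tau^2\equiv1+2pcE\pmod{p^2}$ with $E$ an
idempotent of rank one. All such idempotents are conjugate under $GL_g(\F_q)$, and they span the matrix
algebra. Hence $G$ surjects onto $GL_g(\Z_q/p^2)$. For odd $p$ and $s\geq1$ we have
$(1+p^sM)^p\equiv1+p^{s+1}M\pmod{p^{s+2}}$. So $G$ surjects onto every $GL_g(\Z_q/p^s)$. Its image is closed,
and Theorem \ref{thm gal} is proved.\qed

\begin{exmp}
The assumption on the $d_j$ cannot be dropped. Let $\ka=3$, $\La=(1,1,2)$, $p=5$. Then $q=25$,
$d_0=d_1=1$, $C_1=-(z_1+z_2+3z_3)$ and $C_0=(z_1-z_2)^2C_1$. So $C=(z_1-z_2)^2C_1^6$ is a square, and the
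image of $G$ in $\F_{25}^\times$ has order $12$.
\end{exmp}

\section{The distinguished solution}\label{sec dist}

Let $\La_1=\dots=\La_n=1$, $n>\ka$, $\ka\nmid n$, and let $p\nmid\ka$ be any prime. Then $\la_0=n/\ka$ and
$\la_j\geq2\la_0$ for $0<j<e$. So $g=[n/\ka]\leq n-2$, and $d_j=g$ only for $j\equiv0\pmod e$. Condition
\eqref{H} is clear for $j<e$. For $j=e$ it reads $q(n-\ka)\geq n$ and follows from $q>\ka$.

Let $z^\circ=(0,\dots,0,-1,\dots,-1)$ with $g\ka$ zeros. On the circle $|x|=1/2$ expand
\[
\Phi=x^{-g}\prod_{i\leq g\ka}(1-z_i/x)^{-1/\ka}\prod_{i>g\ka}(x-z_i)^{-1/\ka}
\ \in\ \Z[\tfrac1\ka]((x))[[z-z^\circ]].
\]
The {\it distinguished solution} is $I_j=\res\,\Phi/(x-z_j)$, computed in this ring. For $n=g\ka+1$ it is the
solution of \cite{V1,SlV}, up to a constant factor, renumbering, and an affine change of coordinates.

We have $\Phi^{q^s}=\Theta_s\Phi^{q^{s+1}}$ and $\Phi^{q^{s+1}}\equiv\si(\Phi^{q^s})\pmod{pq^s}$. So the parts
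$Y_s$ of $\Phi^{q^s}$ with negative powers of $x$ form a cycle $\ga\in T(R^\circ)$, and $I=I^\ga$. The vector
$v$ of Theorem \ref{thm form} is
\begin{equation}\label{v}
v_l=\binom{q^s(g-n/\ka)}{gq^s-l}.
\end{equation}
Since $v_{gq^s}=1$, the cycle $\ga$ is nonzero modulo $p$. By Lemma \ref{lem all}, the map
$T/p^s\to(\OO/p^s)^n$ is injective. Theorems \ref{thm form}, \ref{thm main} and \ref{thm gal} give the
following.

\begin{cor}\label{cor dist}
For every $p\nmid\ka$ and $s\geq1$, the distinguished solution is given modulo $q^s$ by \eqref{form} and
\eqref{v}. Its branches modulo $p^s$ generate the same module as the $q^s$-hypergeometric solutions. If $p$
is odd, it has exactly $q^{gs}-q^{g(s-1)}$ branches modulo $p^s$, and their Galois group is
$GL_g(\Z_q/p^s)$.\qed
\end{cor}

For $q=p$ and $s=1$, only the indices divisible by $p$ contribute to \eqref{form}, and
$C^{[1]}_{pm,pl}\equiv\si(C_{ml})\pmod p$. For $\ka=2$ this recovers the expansion of
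\cite[Corollary 7.4]{V1}.

\end{document}
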